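\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title[Trisections and cochains]{Calculating the homology and intersection form of a trisected 4-manifold with cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feller, Klug, Schirmer and Zemke expressed the homology and the intersection form of a trisected $4$-manifold in terms of three Lagrangian subgroups of the first homology of the central surface. We give a short proof of their theorem over the integers. The homology is read off from Mayer--Vietoris sequences. For the form, we choose cocycles that vanish on two different sectors. Their product then lives on the third sector, and Stokes' formula carries it to the central surface in one line.
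\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Feller, Klug, Schirmer and Zemke \cite[Theorems 3.1 and 3.6]{FKSZ}, which recovers the homology and the intersection form of a closed $4$-manifold from a trisection diagram. We work in cohomology, where no surfaces have to be constructed or put in general position.

\subsection{Cochains and the intersection form}\label{sec:cochains}

Let $X$ be a closed, connected, oriented, smooth $4$-manifold. All coefficients are integers. Poincar\'e duality identifies $H_{4-j}(X)$ with $H^j(X)$, and the intersection form with the cup product on $H^2(X)$.

To compute, we triangulate $X$, order the vertices, and use simplicial cochains. We write $\xi\eta$ for the cup product, and $\int_Y\xi$ for the value of $\xi$ on the fundamental chain of an oriented submanifold $Y$. Products commute with restriction to subcomplexes, and
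\[
 d(\xi\eta)=(d\xi)\eta+(-1)^{\deg\xi}\,\xi\,d\eta,
 \qquad
 \int_Y d\xi=\int_{\partial Y}\xi .
\]
A class that restricts to zero on a subcomplex $V$ has a representative that vanishes on $V$. Indeed, take any representative, extend a primitive of its restriction by zero, and subtract the coboundary of the extension. Together with the Mayer--Vietoris sequence, these textbook facts \cite{Hatcher} are our only tools from algebraic topology.

\subsection{Motivation}

By Gay and Kirby \cite{GayKirby}, every such $X$ has a trisection, so the formulas of \cite{FKSZ} apply to all of these manifolds. The original proof follows the attaching spheres of a handle decomposition, and then computes linking numbers in $\#^k(S^1\times S^2)$ on a Heegaard surface. Florens and Moussard \cite{FM} replaced the handles by exact sequences of pairs involving the spine of the trisection. Moussard and Schirmer \cite{MS} shortened this by retracting the punctured manifold onto a CW-complex. Both papers obtain a larger, symmetric chain complex and also treat twisted coefficients. For the intersection form, both construct explicit cycles in $X$ and intersect them.

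The closest earlier work is that of Lambert-Cole \cite{LC}, from whom we take the cohomological point of view. He identifies the complex of \cite{FM} with a \v Cech complex, and deduces the integral cohomology from the theorem of \cite{FM}. In de~Rham cohomology, he describes a class of degree two by the differences of its primitives on the sectors. He states the real version of the intersection formula, and leaves its proof as an exercise with Stokes' theorem as the hint. The group and the form themselves go back to Wall's work on triple unions \cite{Wall}.

Our proof gains its brevity by giving up the symmetry between the three sectors. Cutting $X$ along the boundary of one sector produces the complex of \cite{FKSZ} directly. The resulting isomorphism is a Mayer--Vietoris map, so it comes with a formula on integral cochains. If two cocycles are chosen to vanish on different sectors, this formula gives the intersection form, sign included, by the single line \eqref{eq:stokes}. For the groups alone the saving over \cite{FM,MS} is modest. The main saving is in the form, which needs no representing cycles, transversality, linking numbers or \v Cech--de~Rham comparison.

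\subsection{Results}

Fix a $(g;k_1,k_2,k_3)$-trisection $X=V_1\cup V_2\cup V_3$. This means that each sector $V_i$ is diffeomorphic to $\natural^{k_i}(S^1\times B^3)$, that
\[
 W_\alpha=V_1\cap V_2,\qquad W_\beta=V_1\cap V_3,\qquad W_\gamma=V_2\cap V_3
\]
are genus $g$ handlebodies with common boundary $\Sigma=V_1\cap V_2\cap V_3$, and that $\partial V_i$ is the union of the two handlebodies in $V_i$. We triangulate $X$ so that all these pieces are subcomplexes. We orient $W_\alpha$ as part of $\partial V_1$, and $\Sigma$ as $\partial W_\alpha$. Let $H=H_1(\Sigma)$, with intersection pairing $\langle\cdot,\cdot\rangle$, and let $L_\epsilon$ be the kernel of $H\to H_1(W_\epsilon)$ for $\epsilon\in\{\alpha,\beta,\gamma\}$.

Theorem \ref{thm:homology} gives a chain complex for $X$ built from these three subgroups. In degree two it yields $H_2(X)\cong K/N$, where
\[
 K=L_\gamma\cap(L_\alpha+L_\beta),\qquad N=(L_\alpha\cap L_\gamma)+(L_\beta\cap L_\gamma).
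\]
Theorem \ref{thm:form} says that the intersection form is then
\[
 \Phi(x,y)=\langle x',y\rangle,\qquad\text{where } x'\in L_\alpha \text{ and } x-x'\in L_\beta .
\]
Together these are the main theorem of \cite{FKSZ}. For completeness, Section \ref{sec:applications} derives the matrix formulas and the algebraically trivial diagrams of that paper.

\begin{example*}
Take $g=1$, with curves satisfying $\langle\alpha,\beta\rangle=1$ and $\gamma=\alpha\pm\beta$ in $H$. Then $K=\Z\gamma$, $N=0$ and $\gamma'=\alpha$, so $\Phi(\gamma,\gamma)=\pm1$. These are the diagrams of $\mathbb{CP}^2$ and $\overline{\mathbb{CP}^2}$.
\end{example*}

\section{Three-dimensional lemmas}

We identify $H$ with $H^1(\Sigma)=\Hom(H,\Z)$ by $x\mapsto\langle x,\cdot\rangle$. If a $1$-cochain $\theta$ is closed on $\Sigma$, we write $[\theta]\in H$ for the class of its restriction. For two such cochains, $\int_\Sigma\theta\lambda=\langle[\theta],[\lambda]\rangle$. Each $V_i$ and each $W_\epsilon$ has the homotopy type of a connected graph, so it has no cohomology above degree one.

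\begin{lemma}\label{lem:handlebody}
The group $L_\epsilon$ has rank $g$, and $L_\epsilon^\perp=L_\epsilon$. Restriction to $\Sigma$ maps $H^1(W_\epsilon)$ isomorphically onto $L_\epsilon$.
\end{lemma}

\begin{proof}
The meridians and longitudes of $W_\epsilon$ form a symplectic basis of $H$. The meridians vanish in $H_1(W_\epsilon)$, and the longitudes form a basis of it. So the meridians form a basis of $L_\epsilon$, we have $L_\epsilon^\perp=L_\epsilon$, and $H^1(W_\epsilon)=\Hom(H/L_\epsilon,\Z)=L_\epsilon^\perp$.
\end{proof}

\begin{lemma}\label{lem:sector}
Let $M=\partial V_1=W_\alpha\cup W_\beta$.
\begin{enumerate}
\item Restriction gives isomorphisms $H^1(V_1)\to H^1(M)\to L_\alpha\cap L_\beta$.
\item The Mayer--Vietoris map $H\to H^2(M)$ and the map $x\mapsto\langle\cdot,x\rangle$ induce isomorphisms
\[
 H^2(M)\cong H/(L_\alpha+L_\beta)\cong\Hom(L_\alpha\cap L_\beta,\Z).
\]
\end{enumerate}
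The corresponding statements hold for $V_2$ and $V_3$.
\end{lemma}

\begin{proof}
Since $M\subset V_1$ is the inclusion $\#^{k_1}(S^1\times S^2)\subset\natural^{k_1}(S^1\times B^3)$, the map $H^1(V_1)\to H^1(M)$ is an isomorphism and $H^2(M)$ is free. By Lemma \ref{lem:handlebody}, the Mayer--Vietoris sequence of $M$ is
\[
 0\to H^1(M)\to L_\alpha\oplus L_\beta\xrightarrow{\ p-q\ }H\to H^2(M)\to0 .
\]
This proves (1) and the first isomorphism in (2). In particular $H/(L_\alpha+L_\beta)$ is free, so it is the dual of its dual. Its dual is $(L_\alpha+L_\beta)^\perp=L_\alpha\cap L_\beta$.
\end{proof}

From now on we regard the groups $H^1(W_\epsilon)$ and $H^1(V_i)$ as subgroups of $H$. The restriction maps between them become inclusions.

\section{The homology and the form of a trisected 4-manifold}

Let $U=V_2\cup V_3$, so that $X=V_1\cup U$ and $V_1\cap U=M$.

\begin{theorem}\label{thm:homology}
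The homology of $X$ is that of the complex
\begin{equation}\label{eq:complex}
 0\to\Z\xrightarrow{0}(L_\alpha\cap L_\gamma)\oplus(L_\beta\cap L_\gamma)
 \xrightarrow{\partial_3}L_\gamma
 \xrightarrow{\partial_2}\Hom(L_\alpha\cap L_\beta,\Z)\xrightarrow{0}\Z\to0
\end{equation}
in degrees $4,\dots,0$, where $\partial_3(p,q)=p+q$ and $\partial_2(x)=\langle\cdot,x\rangle$. Moreover, \eqref{eq:complex} is isomorphic to the cellular chain complex of a handle decomposition of $X$.
\end{theorem}

\begin{proof}
Intersecting $U=V_2\cup V_3$ with $M$ gives $M=W_\alpha\cup W_\beta$. So restriction maps the Mayer--Vietoris sequence of $U$ to that of $M$:
\[
\begin{tikzcd}[column sep=1.8em]
0\ar[r]&H^1(U)\ar[r]\ar[d]
 &(L_\alpha\cap L_\gamma)\oplus(L_\beta\cap L_\gamma)\ar[r,"p-q"]\ar[d,hook]
 &L_\gamma\ar[r,"\Delta"]\ar[d,hook]&H^2(U)\ar[r]\ar[d,"r"]&0\\
0\ar[r]&H^1(M)\ar[r]&L_\alpha\oplus L_\beta\ar[r,"p-q"]&H\ar[r]&H^2(M)\ar[r]&0.
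\end{tikzcd}
\]
The top row gives $H^1(U)\cong\ker\partial_3$ and $H^2(U)\cong L_\gamma/\im\partial_3$, since the sign of $q$ is immaterial. Its continuation gives $H^3(U)=0$. Under Lemma \ref{lem:sector}(2), the right square says that $r\Delta=\partial_2$.

The Mayer--Vietoris sequence of $X=V_1\cup U$ begins with
\[
 0\to H^1(X)\to H^1(V_1)\oplus H^1(U)\to H^1(M).
\]
Here $H^1(V_1)\to H^1(M)$ is an isomorphism. So $H^1(X)\cong H^1(U)$, and the sequence continues as
\[
 0\to H^2(X)\to H^2(U)\xrightarrow{\ r\ }H^2(M)\to H^3(X)\to0 .
\]
Therefore
\begin{equation}\label{eq:groups}
 H^1(X)\cong\ker\partial_3,\qquad
 H^2(X)\cong\ker\partial_2/\im\partial_3,\qquad
 H^3(X)\cong\coker\partial_2 .
\end{equation}
Poincar\'e duality and $H_0(X)\cong H_4(X)\cong\Z$ give the first assertion.

The second assertion follows by counting handles in the decomposition used in \cite{FKSZ}. The sector $V_1$ consists of a $0$-handle and $k_1$ $1$-handles. Choose $g$ disjoint disks that cut $W_\gamma$ into a ball. Their regular neighborhoods in $U$ are $2$-handles attached to $V_1$. What remains is a copy of $V_2$ glued to a copy of $V_3$ along a $3$-ball. This is $\natural^{k_2+k_3}(S^1\times B^3)$, which supplies $k_2+k_3$ $3$-handles and a $4$-handle. By Lemmas \ref{lem:handlebody} and \ref{lem:sector}(1), the handle complex has the same ranks as \eqref{eq:complex}, and we have just seen that it has the same homology.

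Ranks and homology determine a bounded complex $C$ of finitely generated free abelian groups up to isomorphism. Indeed, $C$ is the direct sum of the inclusions $B_n\hookrightarrow Z_n$ of boundaries into cycles. By Smith normal form, each inclusion is determined by $H_n$ and $\rk Z_n$, and inductively $\rk Z_n=\rk C_n-\rk Z_{n-1}+\rk H_{n-1}$.
\end{proof}

\begin{rmk}
Dividing \eqref{eq:complex} by the acyclic subcomplex $L_\beta\cap L_\gamma\xrightarrow{=}L_\beta\cap L_\gamma$ gives the smaller complex in the introduction of \cite{FKSZ}.
\end{rmk}

\begin{corollary}\label{cor:groups}
We have
\[
 H_1(X)\cong H/(L_\alpha+L_\beta+L_\gamma),\qquad H_2(X)\cong K/N,\qquad H_3(X)\cong L_\alpha\cap L_\beta\cap L_\gamma .
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:sector}(2), $\partial_2$ is the natural map $L_\gamma\to H/(L_\alpha+L_\beta)$, whose kernel is $K$. The image of $\partial_3$ is $N$, and its kernel consists of the pairs $(p,-p)$ with $p\in L_\alpha\cap L_\beta\cap L_\gamma$.
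\end{proof}

The formula for $H_1(X)$ is due to \cite{FM}.

\begin{definition}\label{def:form}
For $x,y\in K$, choose $x'\in L_\alpha$ with $x-x'\in L_\beta$, and put $\Phi(x,y)=\langle x',y\rangle$.
\end{definition}

This is a well-defined bilinear form on $K/N$. First, $x'$ lies in $L_\alpha$ and in $L_\beta+L_\gamma$, so it is orthogonal to $N$. Second, suppose $x=p+q$ with $p\in L_\alpha\cap L_\gamma$ and $q\in L_\beta\cap L_\gamma$. Then any choice of $x'$ lies in $p+(L_\alpha\cap L_\beta)$, so it is orthogonal to $K$. The case $x=0$ shows that the choice of $x'$ does not matter.

\begin{theorem}\label{thm:form}
The group $H_2(X)$ with its intersection form is isomorphic to $(K/N,\Phi)$.
\end{theorem}

\begin{proof}
Let $\psi\colon H^2(X)\to K/N$ be the isomorphism in \eqref{eq:groups}. By the definition of the connecting map $\Delta$, if a cocycle $\omega$ equals $d\theta$ on $V_2$ and $d\tau$ on $V_3$, then $[\theta-\tau]$ represents the image under $\psi$ of the class of $\omega$.

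Let $u,v\in H^2(X)$. Since $H^2(V_i)=0$, we may represent $u$ by a cocycle $\omega$ that vanishes on $V_1$, and $v$ by a cocycle $\eta$ that vanishes on $V_3$ (see \S\ref{sec:cochains}). Choose primitives
\[
 \omega=d\theta\ \text{ on }V_2,\qquad \omega=d\tau\ \text{ on }V_3,\qquad \eta=d\lambda\ \text{ on }V_2,
\]
and use $0$ as the primitive of $\eta$ on $V_3$. Then $x=[\theta-\tau]$ represents $\psi(u)$, and $y=[\lambda]$ represents $\psi(v)$. As $\omega$ vanishes on $V_1$, the cochain $\theta$ is closed on $W_\alpha$ and $\tau$ is closed on $W_\beta$. So $[\theta]\in L_\alpha$ and $[\tau]\in L_\beta$, and we may take $x'=[\theta]$.

The product $\omega\eta$ vanishes on $V_1$ and on $V_3$. The boundary of $V_2$ consists of $-W_\alpha$ and of $W_\gamma$, on which $\eta$ vanishes. Hence
\begin{equation}\label{eq:stokes}
 \int_X\omega\eta
 =\int_{V_2}d(\theta\eta)
 =-\int_{W_\alpha}\theta\,d\lambda
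 =\int_{W_\alpha}d(\theta\lambda)
 =\int_\Sigma\theta\lambda
 =\langle x',y\rangle ,
\end{equation}
where the third equality uses $d\theta=0$ on $W_\alpha$. Thus $\psi$ carries the cup product to $\Phi$, and Poincar\'e duality finishes the proof.
\end{proof}

\begin{rmk}
The symmetric version follows at once. Let $T$ be the group of triples $(a,b,c)\in L_\alpha\times L_\beta\times L_\gamma$ with $a+b+c=0$. The map $(a,b,c)\mapsto a+b$ sends $T$ onto $K$ with kernel $\{c=0\}$, and sends $\{a=0\}+\{b=0\}$ onto $N$. So
\[
 H_2(X)\cong T\big/\big(\{a=0\}+\{b=0\}+\{c=0\}\big),
\]
and the product of $(a_1,b_1,c_1)$ and $(a_2,b_2,c_2)$ is $\langle a_1,a_2+b_2\rangle=\langle a_1,b_2\rangle$. This is Wall's form \cite{Wall}, up to his sign convention.
\end{rmk}

\section{Applications}\label{sec:applications}

The main theorem is now proved. We close with the two consequences drawn from it in \cite[Section 4]{FKSZ}. The oriented curves $\alpha_i,\beta_i,\gamma_i$ of a trisection diagram form bases of $L_\alpha,L_\beta,L_\gamma$. Write ${}_\alpha Q_\beta$ for the matrix with entries $\langle\alpha_i,\beta_j\rangle$, and similarly for the other pairs.

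\begin{proposition}
Let $Q={}_\alpha Q_\beta$, and let $G$ be any matrix with $QGQ=Q$. For $x,y\in K$, written as columns in the $\gamma$-basis,
\[
 \Phi(x,y)=x^T\,{}_\gamma Q_\beta\;G\;{}_\alpha Q_\gamma\,y .
\]
\end{proposition}

\begin{proof}
Let $p$ be the column of $x'$ in the $\alpha$-basis, and $q$ the column of $y-y'$ in the $\beta$-basis. Then $x^T{}_\gamma Q_\beta=p^TQ$ and ${}_\alpha Q_\gamma\,y=Qq$. So the right side equals $p^TQq=\langle x',y-y'\rangle=\langle x',y\rangle$.
\end{proof}

Taking $G=Q$ when $Q$ is diagonal with entries $1$ and $0$, and $G=Q^{-1}$ when $k_1=0$, gives \cite[Propositions 4.2 and 4.3]{FKSZ}. The last result is \cite[Theorem 4.4]{FKSZ}. Its geometric step, a double handle slide, is taken from there.

\begin{theorem}
Suppose $k_1=k_3=0$, and let $Q_X$ be a matrix for the intersection form of $X$. Then the trisection has a diagram with $|\alpha_i\cap\beta_j|=\delta_{ij}$, ${}_\gamma Q_\beta=\mathrm{Id}$ and ${}_\alpha Q_\gamma=Q_X\oplus0$.
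\end{theorem}

\begin{proof}
By Lemma \ref{lem:sector}, $H=L_\alpha\oplus L_\beta=L_\gamma\oplus L_\beta$. So $K=L_\gamma$, and $x\mapsto x'$ is an isomorphism $L_\gamma\to L_\alpha$. The group $K/N=L_\gamma/(L_\alpha\cap L_\gamma)$ embeds in $H/L_\alpha$ and is therefore free. By Theorem \ref{thm:form}, $L_\gamma$ has a basis $c_1,\dots,c_g$ in which $\Phi$ has matrix $Q_X\oplus0$. Handle slides, reorderings and reorientations realize all of $GL_g(\Z)$, so we may assume that $\gamma_i$ represents $c_i$.

Waldhausen's theorem \cite{Waldhausen} says that every Heegaard splitting of $S^3$ has a diagram with $|\alpha_i\cap\beta_j|=\delta_{ij}$. Choose one for $\partial V_1$. The complement of its curves is connected, so we can slide $\alpha_j$ over $\alpha_i$, with either sign, along an arc in that complement. This creates one extra intersection point, between the new $\alpha_j$ and $\beta_i$. Sliding $\beta_i$ over $\beta_j$ along an arc of the new $\alpha_j$ removes this point and restores $|\alpha_i\cap\beta_j|=\delta_{ij}$. So we may also assume that $\alpha_i$ represents $c_i'$, and orient the $\beta_j$ so that $\langle\alpha_i,\beta_j\rangle=\delta_{ij}$. Then $\langle\gamma_i,\beta_j\rangle=\langle c_i',\beta_j\rangle=\delta_{ij}$ and $\langle\alpha_i,\gamma_j\rangle=\Phi(c_i,c_j)$.
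\end{proof}

\end{document}
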